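\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,paralist}
\usepackage[text={16cm,24cm},centering]{geometry}
\usepackage[pdfborder={0 0 0}]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\RR}{\mathcal R}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Vect}{\mathrm{Vect}_{\mathbb C}}
\newcommand{\Cob}{\mathrm{Cob}_3^{\mathrm{def}}}
\newcommand{\sslash}{/\!\!/}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

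\begin{document}

\begin{center}
{\LARGE A direct construction of untwisted 3d Dijkgraaf-Witten\\[.5ex] TQFT with defects}

\vspace{1em}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give a short proof of the theorem of Faria Martins and Meusburger that untwisted 3d Dijkgraaf-Witten theory with defects of all codimensions is a symmetric monoidal functor. We keep their cobordism category, their defect data and their linear maps. The linear map of a cobordism is rewritten as a single sum over the gauge configurations with a given incoming boundary value. The gluing law then becomes Fubini's theorem for this sum, and the sum for a cylinder has only one term. The proof needs no categories of spans, model structures or Kan extensions, and no reduction of gauge configurations to strata of low codimension.
\end{abstract}

\section{Introduction}

\textbf{Context}\\
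Gauge theory with a finite group, introduced by Dijkgraaf and Witten \cite{DW}, is the basic example of a topological quantum field theory (TQFT) whose path integral is a finite sum. Freed and Quinn \cite{FQ} turned this sum into a rigorous construction. It was later recast as a composite of two functors, a classical theory with values in spans of groupoids and a linearisation. For this viewpoint see Freed, Hopkins, Lurie and Teleman \cite{FHLT}, Trova \cite{T} and Schweigert and Woike \cite{SW}.

Defects have been added to the theory in several ways. Fuchs, Schweigert and Valentino \cite{FSV} treat boundaries and surface defects with relative bundles. Lee and Yetter \cite{LY} obtain state sums from fundamental categories of stratified spaces, and Freed, Moore and Teleman \cite{FMT} describe semiclassical defects in finite homotopy theories. State sums with defects for general spherical fusion categories are due to Meusburger \cite{M} and to Carqueville and M\"uller \cite{CM}.

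The closest earlier work is the article \cite{FM} by Faria Martins and Meusburger. Its main result \cite[Theorem 6.8]{FM} is a gauge theoretical construction of a symmetric monoidal functor $\ZZ:\Cob\to\Vect$ on stratified cobordisms. Their strata of codimensions $0,1,2,3$ carry finite groups, finite sets with group actions, representations of action groupoids and intertwiners. Steffen and Schweigert \cite{SS} use this functor to compare Dijkgraaf-Witten and Turaev-Viro theory in the presence of boundary defects. We know of no second proof of the theorem itself.

\medskip\noindent
\textbf{Motivation}\\
The vector spaces and linear maps in \cite{FM} are elementary, but the proof that they form a functor is not. It factors $\ZZ$ through a category of fibrant spans of groupoid representations, and both this category and its linearisation have to be constructed first. Gluing is handled with pushouts of graded graphs, Kan extensions along discrete opfibrations and a theorem on ends. Fibrancy and finiteness rest on a reduction to strata of codimension $\leq 1$, which for finiteness is followed by a reduction to basepoints. We show that these intermediate constructions can all be omitted.

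\medskip\noindent
\textbf{Main results}\\
We prove \cite[Theorem 6.8]{FM} in full generality and with the same normalisation (Theorem \ref{th:main}). The vector space of a surface is spanned by vectors $[a,\xi]$, where $a$ is a gauge configuration and $\xi$ is a state of the point defects. The proof is based on the formula (Proposition \ref{prop:formula})
\begin{equation}\label{eq:intro}
\ZZ(M)[a,\xi]=\sum_{A}\frac{1}{|\Aut(A)|}\,\big[A|_{\Sigma_1},\,\mu^M_A\,\xi\big]
\end{equation}
for a cobordism $M:\Sigma_0\to\Sigma_1$. The sum runs over the extensions $A$ of $a$ to $M$, up to gauge transformations that are trivial on $\Sigma_0$. The group $\Aut(A)$ is the stabiliser of $A$ among these transformations, and $\mu_A^M$ is the value of the network of line defects.

\medskip\noindent
\textbf{Construction of the defect TQFT}\\
Three properties of gauge configurations are needed. Each is proved directly from the definition, for all strata at once:
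\begin{compactitem}
\item \emph{Extension:} gauge transformations extend by the unit element.
\item \emph{Gluing:} gauge configurations that agree on a common boundary glue uniquely.
\item \emph{Rigidity:} the parallel transport between points of a subset that meets all strata determines a gauge configuration up to a unique gauge transformation trivial on that subset.
\end{compactitem}
Rigidity for a finite subset makes all sums finite. Rigidity for one end of a cylinder reduces \eqref{eq:intro} to the single term $[a,\xi]$. Extension and gluing let us sum over a composite cobordism one half at a time, and this is the gluing law. From topology we use only triangulations of polyhedra and basic facts on fundamental groupoids, including van Kampen's theorem.

The definitions are all taken from \cite{FM}, and the individual tools have precedents. Summing over fields with prescribed boundary values is the method of \cite{FQ}, and \eqref{eq:intro} is a form of the pull-push linearisation in \cite{FHLT,T,SW}. The orbit count behind Fubini's theorem occurs in \cite[Lemma 2.4]{FQ}, \cite[Proposition A.10]{SW} and \cite[Section 2.3]{FM}. Extension by the unit element, gauge fixing along paths and van Kampen's theorem are also used in \cite[Sections 5.3, 5.4 and 6.1]{FM}, within the constructions listed above. Our contribution is to apply them to the unreduced gauge configurations and to formula \eqref{eq:intro}, where they suffice on their own. No result of \cite{FM} is assumed.

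\medskip\noindent
\textbf{Structure of the article}\\
Section \ref{sec:grpd} treats sums over groupoids. Section \ref{sec:strat} recalls stratifications and the defect cobordism category. Section \ref{sec:gauge} proves the three properties above, and Section \ref{sec:tqft} derives the theorem from them. Section \ref{sec:ex} evaluates \eqref{eq:intro} in two examples.

\section{Groupoids and groupoid representations}\label{sec:grpd}

For an action of a group $G$ on a set $N$, the \textbf{action groupoid} $N\sslash G$ has objects $m\in N$ and morphisms $g:m\to g\rhd m$ for $g\in G$. A groupoid $\E$ is \textbf{essentially finite} if it has finitely many isomorphism classes and finite automorphism groups. We then fix a set $\RR(\E)$ of representatives of these classes. A function $f$ from the objects of $\E$ to a complex vector space is \textbf{invariant} if it is constant on isomorphism classes, and its \textbf{integral} is
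$$
\int_\E f=\int_{x\in\E}f(x)=\sum_{x\in\RR(\E)}\frac{f(x)}{|\Aut(x)|}.
$$
A functor $P:\E\to\HH$ between groupoids is a \textbf{fibration} if for each object $x$ of $\E$ every morphism with source $P(x)$ lifts to one with source $x$. The \textbf{fibre} $\E_b$ consists of the objects over $b$ and the morphisms over $1_b$. The following version of Fubini's theorem is well known.

\begin{lemma}\label{lem:fubini}
Let $P:\E\to\HH$ be a fibration of essentially finite groupoids and $f$ an invariant function on $\E$. Then all fibres are essentially finite, the function $b\mapsto\int_{\E_b}f$ is invariant, and
$$\int_\E f=\int_{b\in\HH}\int_{\E_b}f.$$
\end{lemma}

\begin{proof}
We can treat the components of $\E$ separately, so let $\E$ be connected and $f=1$. By the lifting property, the objects $b$ with non-empty fibre form one isomorphism class. For such a $b$ fix $x\in\E_b$, and let $K$ and $H$ be the kernel and image of $P:\Aut(x)\to\Aut(b)$.

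For each $y\in\E_b$ there is a morphism $g:x\to y$ in $\E$. Conjugation with $g$ identifies $K$ with the automorphism group of $y$ in $\E_b$. The coset $P(g)H$ depends only on $y$. Two objects have the same coset exactly if they are isomorphic in $\E_b$, and every coset occurs by the lifting property. Hence $\E_b$ is essentially finite, with
$$\int_{\E_b}1=\frac{|\Aut(b)|}{|H|\,|K|}=\frac{|\Aut(b)|}{|\Aut(x)|}.$$
This number depends only on the class of $b$, and division by $|\Aut(b)|$ gives $\int_\E1$.
\end{proof}

A \textbf{representation} of an essentially finite groupoid $\HH$ is a functor $F:\HH\to\Vect$ into finite-dimensional complex vector spaces. Its limit is
$\lim F=\bigoplus_{r\in\RR(\HH)}F(r)^{\Aut(r)}$. For an object $a$ with representative $r$ and a vector $\xi\in F(a)$ we set
\begin{equation}\label{eq:bracket}
[a,\xi]=\frac1{|\Aut(a)|}\sum_{g:a\to r}F(g)\xi\;\in\;F(r)^{\Aut(r)}\subset\lim F.
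\end{equation}
Then $[r,\xi]=\xi$ for all $\xi\in F(r)^{\Aut(r)}$, so these vectors span $\lim F$. They are linear in $\xi$ and satisfy
\begin{equation}\label{eq:rel}
[a',F(g)\xi]=[a,\xi]\qquad\text{for all }g:a\to a'.
\end{equation}
There are no further relations, because averaging identifies the coinvariants of a finite group with its invariants. In particular, this description of $\lim F$ does not depend on $\RR(\HH)$.

\section{Stratifications and the defect cobordism category}\label{sec:strat}

This section recalls the setting of \cite[Sections 3.2, 4 and 5.1]{FM}. All manifolds are piecewise linear (PL), and $I=[0,1]$.

\subsection{Stratifications}

Let $n\in\{2,3\}$. A \textbf{stratified $n$-manifold} is a compact oriented $n$-manifold $X$, closed if $n=2$, with closed subpolyhedra $\emptyset=X^{-1}\subset X^0\subset\dots\subset X^n=X$ such that $X^k\setminus X^{k-1}$ is a $k$-manifold with boundary in $\partial X$. The components of $X^k\setminus X^{k-1}$ are the \textbf{$k$-strata}, called vertices for $k=0$ and edges for $k=1$. The following conditions and data are part of the definition.
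\begin{compactitem}
\item For each $k$-stratum there is a stratified $(n-k-1)$-sphere $S$, with strata of all dimensions, such that each point $x$ of the stratum has a \textbf{chart}. This is a neighbourhood that is filtered PL homeomorphic to $cS\times\R^k$, or to $cS\times\R^k_+$ if $x\in\partial X$. Here $cS$ is the open cone, $\R^k_+$ is the closed half-space, and $x$ corresponds to $(\text{apex},0)$. The germs at $x$ of the strata of a chart are the \textbf{local strata at $x$}.
\item The strata of codimensions $1$ and $2$ are oriented. In codimension $1$ this specifies a normal, and for a vertex of a surface it specifies a sign.
\item The strata of codimension $2$ are \textbf{framed} by a locally constant choice of a local $n$-stratum at each of their points.
\end{compactitem}

The local strata at the points of a stratum $u$ form a finite covering of $u$, and this covering is trivial. Indeed, in codimension $1$ the normal distinguishes the two sides. In codimension $2$ the framing and the cyclic order given by the orientations enumerate the sheets, and the other cases are immediate. A sheet is called a \textbf{local stratum at $u$} and written $q:u\to v$, where $v$ is the stratum that contains it. We call $q$ \textbf{elementary} if $\dim v=\dim u+1$. An $(n-1)$-stratum $s$ has two elementary local strata $l(s):s\to L(s)$ and $r(s):s\to R(s)$, with the normal pointing into $l(s)$.

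Local strata $q:u\to v$ and $p:v\to w$ have a composite $pq:u\to w$. In a chart at a point of $u$, it is the stratum that contains the germs $p$ at the points of $q$. This composition is associative.

To a $k$-stratum $u$ one associates a space $\hat u$ over $X$ as follows. Triangulate $X$ so that all $X^j$ are subcomplexes \cite[Chapter 2]{RS}. Take the closed $k$-simplexes with interior in $u$, and glue them along the $(k-1)$-faces with interior in $u$. The result $\hat u$ is a connected finite cell complex. It is unchanged by subdivision and hence independent of the triangulation. We write $\hat u|_Y$ for its part over a subset $Y\subset X$.

The points of $\hat u$ over $x\in X$ are the local strata at $x$ that lie in $u$. This holds because each of these local strata is a connected $k$-manifold, so its $k$-simplexes are connected through $(k-1)$-faces. A local stratum $q:u\to v$ lifts each simplex of $\hat u$ to a face of a simplex of $\hat v$. This gives a continuous map
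$$\iota_q:\hat u\to\hat v\qquad\text{over }X,$$
which acts on the points over $x$ by composition with $q$.

By a \textbf{piece} of a stratified 3-manifold $X$ we mean a union of boundary components or, if $X=M\cup_\Sigma M'$ is obtained by gluing, one of $M$, $M'$ and $\Sigma$. The strata of a piece are the components of its intersections with the strata of $X$.

\begin{lemma}\label{lem:local}
Let $Y$ be a piece of $X$ and $u$ a stratum of $X$. Then $\hat u|_Y$ is the disjoint union of the spaces $\hat s$ for the strata $s\subset u$ of $Y$. The local strata at each such $s$ are in bijection with those at $u$, compatibly with codimensions, composition and the maps $\iota_q$. Similarly, a stratum $s\times I$ of a cylinder $\Sigma\times I$ has the associated space $\hat s\times I$ and the maps $\iota_q\times\id$.
\end{lemma}

\begin{proof}
Near a boundary surface or gluing surface, and everywhere on a cylinder, the 3-manifold is locally the product of a chart of the surface with an interval. Replacing this interval by a half-interval or a point changes neither the local strata nor their codimensions and composition. This gives all the bijections. Those between cell complexes are continuous on each simplex of a suitable triangulation, and are therefore homeomorphisms by compactness.
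\end{proof}

\subsection{Defect data and defect cobordisms}

\textbf{Classical defect data} on $X$ consists of a finite group $G_t$ for each $n$-stratum $t$ and a finite $G_{L(s)}\times G_{R(s)}^{op}$-set $N_s$ for each $(n-1)$-stratum $s$. It defines for every stratum $u$ a finite action groupoid
$$
\D_u=N_u\sslash G_u,\qquad N_u=\prod_{p:u\to s}N_s,\qquad G_u=\prod_{p:u\to t}G_t.
$$
The products run over the local strata at $u$ of dimensions $n-1$ and $n$, respectively, and the action is $(g\rhd m)_p=g_{l(s)p}\rhd m_p\lhd g_{r(s)p}^{-1}$. A local stratum $q:u\to v$ defines the functor
$$D_q:\D_u\to\D_v,\qquad (D_qm)_p=m_{pq},\qquad (D_qg)_p=g_{pq}.$$
\textbf{Defect data} on $X$ consists of classical defect data together with
\begin{compactitem}
\item a representation $\rho_e:\D_e\to\Vect$ for each stratum $e$ of codimension $2$,
\item a natural transformation $\sigma_v:\bigotimes_{q\text{ in}}\rho_eD_q\Rightarrow\bigotimes_{q\text{ out}}\rho_eD_q$ for each stratum $v$ of codimension $3$, where $q:v\to e$ runs over the incoming and the outgoing edge ends at $v$, respectively.
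\end{compactitem}
A piece of $X$ inherits defect data, and by Lemma \ref{lem:local} it has the same groupoids $\D_u$ and functors $D_q$.

\begin{definition}\label{def:cob}
The objects of the \textbf{defect cobordism category} $\Cob$ are stratified surfaces with defect data. A morphism $\Sigma_0\to\Sigma_1$ is a stratified 3-manifold $M$ with defect data and an isomorphism $\overline\Sigma_0\amalg\Sigma_1\cong\partial M$, up to isomorphisms of $M$ relative to the boundary. Here isomorphisms are PL homeomorphisms that preserve strata, orientations, framings and defect data. Composition is gluing, and the tensor product is the disjoint union.
\end{definition}

The bar denotes orientation reversal. Edges of $M$ start at the positive vertices of $\Sigma_0$ and the negative vertices of $\Sigma_1$, and they end at the other boundary vertices. An isomorphism $\phi:\Sigma\to\Sigma'$ defines a cobordism $C_\phi$, the cylinder $\Sigma\times I$ with its outgoing end identified with $\Sigma'$ by $\phi$. The identities, associators, unit constraints and symmetries of $\Cob$ are the cylinders of the corresponding canonical isomorphisms.

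\section{Gauge configurations and gauge transformations}\label{sec:gauge}

From now on all stratified manifolds carry defect data, and $\Pi_1$ denotes the fundamental groupoid.

\begin{definition}\label{def:gauge}
A \textbf{gauge configuration} on $X$ is a family $A$ of functors $A_u:\Pi_1(\hat u)\to\D_u$. A \textbf{gauge transformation} is a family $\gamma$ of maps of sets $\gamma_u:\hat u\to G_u$. Both are indexed by the strata of $X$ and must satisfy
\begin{equation}\label{eq:compat}
A_v\circ\Pi_1(\iota_q)=D_q\circ A_u,\qquad\qquad \gamma_v\circ\iota_q=D_q\circ\gamma_u
\end{equation}
for all elementary local strata $q:u\to v$. Gauge transformations form a group under pointwise multiplication. It acts on gauge configurations by
\begin{equation}\label{eq:action}
(\gamma A)_u(y)=\gamma_u(y)\rhd A_u(y),\qquad (\gamma A)_u(\delta)=\gamma_u(y')\,A_u(\delta)\,\gamma_u(y)^{-1}
\end{equation}
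for points $y$ and paths $\delta:y\to y'$ in $\hat u$. The action groupoid is the \textbf{gauge groupoid} $\B(X)$.
\end{definition}

The equation $\gamma A=A'$ says that each $\gamma_u$ is a natural transformation $A_u\Rightarrow A'_u$. Thus $\B(X)$ is the subgroupoid of $\prod_u\D_u^{\Pi_1(\hat u)}$ cut out by \eqref{eq:compat}, which is the end in \cite[Definition 5.7]{FM} written out. By Lemma \ref{lem:local}, each piece $Y$ of $X$ has a restriction functor $\B(X)\to\B(Y)$.

\begin{lemma}[Extension]\label{lem:ext}
Let $Y$ be a piece of $X$. A gauge transformation on $Y$, extended by $1$ at all points over $X\setminus Y$, is a gauge transformation on $X$. In particular, $\B(X)\to\B(Y)$ is a fibration.
\end{lemma}

\begin{proof}
No continuity is required of the maps $\gamma_u$, and their condition in \eqref{eq:compat} only relates points over the same point of $X$. It holds over $Y$ by assumption and elsewhere because $D_q(1)=1$.
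\end{proof}

We use van Kampen's theorem in the following form \cite[Section 9.1]{Br}. If a finite cell complex $P$ is the union of subcomplexes $P_1$ and $P_2$, then $\Pi_1(P)$ is the pushout of the groupoids $\Pi_1(P_1)$ and $\Pi_1(P_2)$ along $\Pi_1(P_1\cap P_2)$. None of these spaces needs to be connected.

\begin{lemma}[Gluing]\label{lem:glue}
Restriction identifies the gauge configurations on $X=M\cup_\Sigma M'$ with the pairs of gauge configurations on $M$ and $M'$ that agree on $\Sigma$. The same holds for gauge transformations.
\end{lemma}

\begin{proof}
Gauge transformations glue because they are maps of sets subject to pointwise conditions. By Lemma \ref{lem:local}, a pair of gauge configurations as in the statement gives, for each stratum $u$ of $X$, functors from $\Pi_1(\hat u|_M)$ and $\Pi_1(\hat u|_{M'})$ to $\D_u$ that agree on $\Pi_1(\hat u|_\Sigma)$. By van Kampen's theorem they come from a unique functor $A_u:\Pi_1(\hat u)\to\D_u$. The functors $A_v\circ\Pi_1(\iota_q)$ and $D_q\circ A_u$ agree over $M$ and over $M'$, so they are equal by the same uniqueness.
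\end{proof}

\begin{lemma}[Rigidity]\label{lem:rigid}
Let $Y\subset X$ be any subset that meets every stratum. Let $A,A'$ be gauge configurations such that, for all $u$, the functors $A_u$ and $A'_u$ agree on the full subgroupoid of $\Pi_1(\hat u)$ with object set $\hat u|_Y$. Then there is exactly one gauge transformation $\gamma$ with $\gamma A=A'$ and $\gamma=1$ over $Y$.
\end{lemma}

\begin{proof}
For $y\in\hat u$ choose a path $\delta$ from a point of $\hat u|_Y$ to $y$. By \eqref{eq:action} the only possibility is
$$\gamma_u(y)=A'_u(\delta)\,A_u(\delta)^{-1}:\;A_u(y)\to A'_u(y).$$
Another such path $\epsilon$ gives the same value, because $A_u$ and $A'_u$ agree on $\epsilon^{-1}\delta$. Computing $\gamma_u(y')$ with the path $\beta\delta$ for a given $\beta:y\to y'$ shows that $\gamma_u$ is a natural transformation $A_u\Rightarrow A'_u$. Computing $\gamma_v(\iota_q(y))$ with the path $\iota_q\circ\delta$ shows that it equals $D_q\gamma_u(y)$.
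\end{proof}

\begin{corollary}\label{cor:finite}
The groupoid $\B(X)$ is essentially finite.
\end{corollary}

\begin{proof}
Let $Y$ consist of one point in each stratum. As $\hat u$ is a finite complex and $\hat u|_Y$ is finite, the full subgroupoid in Lemma \ref{lem:rigid} is finitely generated and has only finitely many functors to $\D_u$. By the existence statement of the lemma, $\B(X)$ has finitely many isomorphism classes. By the uniqueness statement for $A'=A$, restriction to the points over $Y$ embeds $\Aut(A)$ into a finite group.
\end{proof}

Let $M:\Sigma_0\to\Sigma_1$ be a defect cobordism, $a\in\B(\Sigma_0)$ and $b\in\B(\Sigma_1)$. We denote by
\begin{compactitem}
\item $\B(M;a)$ the fibre of the restriction $\B(M)\to\B(\Sigma_0)$ over $a$,
\item $\B(M;a,b)$ the fibre of the restriction $\B(M;a)\to\B(\Sigma_1)$ over $b$.
\end{compactitem}
Both restrictions are fibrations by Lemma \ref{lem:ext}, the second because an extension by $1$ from $\Sigma_1$ is trivial over $\Sigma_0$. Hence these fibres are essentially finite by Corollary \ref{cor:finite} and Lemma \ref{lem:fubini}.

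For a cylinder, the projections $\hat s\times I\to\hat s$ pull $a\in\B(\Sigma)$ back to an object $a\times I$ of $\B(\Sigma\times I;a)$.

\begin{corollary}\label{cor:cyl}
Every object of $\B(\Sigma\times I;a)$ is uniquely isomorphic to $a\times I$.
\end{corollary}

\begin{proof}
A path in $\hat s\times I$ with endpoints in $\hat s\times\{0\}$ is homotopic to its projection to $\hat s\times\{0\}$. So any two objects satisfy the assumptions of Lemma \ref{lem:rigid} for $Y=\Sigma\times\{0\}$.
\end{proof}

\section{Construction of the defect TQFT}\label{sec:tqft}

\subsection{Evaluation of line and point defects}

A gauge configuration $a$ on a surface $\Sigma$ gives an object $a_x$ of $\D_x$ for each vertex $x$. Write $V^+=V$ and $V^-=V^*$. The representation $F_\Sigma:\B(\Sigma)\to\Vect$ is given by
$$F_\Sigma(a)=\bigotimes_{x}\rho_x(a_x)^{\mathrm{sign}(x)}.$$
A gauge transformation $\gamma$ acts by $\rho_x(\gamma_x)$ at the positive vertices and by its inverse transpose at the negative ones.

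Now let $A$ be a gauge configuration on a cobordism $M:\Sigma_0\to\Sigma_1$. For an edge $e$ the space $\hat e$ is an interval or a circle. Let $\delta_e$ be a path that traverses it once in the direction of its orientation, and set $V_y=\rho_e(A_e(y))$ for $y\in\hat e$. We take the tensor product of
\begin{compactitem}
\item the linear maps $\rho_e(A_e(\delta_e)):V_y\to V_{y'}$ for all intervals $\hat e$, where $\delta_e:y\to y'$,
\item the traces of $\rho_e(A_e(\delta_e))$ for all circles $\hat e$, which do not depend on the basepoint of $\delta_e$,
\item the components of $\sigma_v$ at the objects $A_v\in\D_v$ for all vertices $v$ of $M$.
\end{compactitem}
By \eqref{eq:compat}, the component of $\sigma_v$ maps the product of the spaces $V_y$ for the incoming edge ends at $v$ to the product for the outgoing ones. So each edge end $y$ at a vertex of $M$ contributes one factor $V_y$ and one factor $V_y^*$, and we contract these pairs. The remaining factors belong to the edge ends on $\partial M$, and the result is a linear map
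$$\mu^M_A:F_{\Sigma_0}(A|_{\Sigma_0})\to F_{\Sigma_1}(A|_{\Sigma_1}).$$
This is the value at $A$ of the coloured graph in \cite[Section 6.3]{FM}. By construction, $\mu^{\Sigma\times I}_{a\times I}=\id$, and $\mu$ takes disjoint unions to tensor products.

\begin{lemma}\label{lem:mu}$\quad$
\begin{compactenum}
\item For every gauge transformation $\gamma$ on $M$ one has $\mu^M_{\gamma A}\circ F_{\Sigma_0}(\gamma|_{\Sigma_0})=F_{\Sigma_1}(\gamma|_{\Sigma_1})\circ\mu^M_A$.
\item For every gauge configuration $A$ on a composite $M'\circ M$ one has $\mu^{M'\circ M}_A=\mu^{M'}_{A|_{M'}}\circ\mu^M_{A|_M}$.
\end{compactenum}
\end{lemma}

\begin{proof}
1.~By \eqref{eq:action}, passing to $\gamma A$ leaves the traces unchanged. It composes the map of an interval $\delta_e:y\to y'$ with $\rho_e(\gamma_e(y))^{-1}$ at its start and with $\rho_e(\gamma_e(y'))$ at its end. At an edge end $q:v\to e$ the group element is $D_q\gamma_v$ by \eqref{eq:compat}, so the factors at a vertex $v$ of $M$ cancel by naturality of $\sigma_v$. The factors on the boundary combine to $F_{\Sigma_0}(\gamma|_{\Sigma_0})^{-1}$ and $F_{\Sigma_1}(\gamma|_{\Sigma_1})$.

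2.~The composition on the right contracts the factors at the vertices of the gluing surface. This surface cuts each edge $e$ that it meets into intervals, and the contraction composes the maps of consecutive intervals. As $\rho_eA_e$ is a functor, this gives $\rho_e(A_e(\delta_e))$ if $\hat e$ is an interval and its trace if $\hat e$ is a circle. All other tensors and contractions are the same on both sides.
\end{proof}

\subsection{The defect TQFT}

For a cobordism $M:\Sigma_0\to\Sigma_1$ and gauge configurations $a$ on $\Sigma_0$ and $b$ on $\Sigma_1$ we set
\begin{equation}\label{eq:S}
S^{a,b}=\frac1{|\Aut(b)|}\int_{A\in\B(M;a,b)}\mu^M_A\;:\;F_{\Sigma_0}(a)\to F_{\Sigma_1}(b).
\end{equation}

\begin{definition}\label{def:Z}
Let $\ZZ(\Sigma)=\lim F_\Sigma=\bigoplus_{a\in\RR(\B(\Sigma))}F_\Sigma(a)^{\Aut(a)}$. Let $\ZZ(M):\ZZ(\Sigma_0)\to\ZZ(\Sigma_1)$ be the linear map whose component between the summands for $a$ and $b$ is the restriction of $S^{a,b}$.
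\end{definition}

These are exactly the assignments denoted $\ZZ=LG$ in \cite[Theorem 6.8]{FM}, with $L$ and $G$ written out as in \cite[Propositions 2.14 and 6.7]{FM}. We first check that $\ZZ(M)$ has the stated target and bring it into the form \eqref{eq:intro}.

\begin{proposition}\label{prop:formula}
The map $S^{a,b}$ takes values in the invariants of $\Aut(b)$. For every $a\in\B(\Sigma_0)$ and every $\xi\in F_{\Sigma_0}(a)$ one has
\begin{equation}\label{eq:formula}
\ZZ(M)[a,\xi]=\int_{A\in\B(M;a)}\big[A|_{\Sigma_1},\,\mu^M_A\,\xi\big].
\end{equation}
\end{proposition}

\begin{proof}
By Lemma \ref{lem:ext}, any gauge transformations $\gamma_0$ on $\Sigma_0$ and $\gamma_1$ on $\Sigma_1$ have a common extension $\gamma$ to $M$. Acting with $\gamma$ on objects and conjugating morphisms with it is an isomorphism $\B(M;a,b)\to\B(M;\gamma_0a,\gamma_1b)$. Lemma \ref{lem:mu}, 1.~therefore gives
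$$S^{\gamma_0a,\gamma_1b}\circ F_{\Sigma_0}(\gamma_0)=F_{\Sigma_1}(\gamma_1)\circ S^{a,b}.$$
For $\gamma_0=1$ and $\gamma_1\in\Aut(b)$ this is the first claim. Now take $\gamma_1=1$ and average over all $\gamma_0:a\to r$, where $r$ is the representative of $a$. With \eqref{eq:bracket} this yields $S^{r,b}[a,\xi]=S^{a,b}\xi$. Summing over $b\in\RR(\B(\Sigma_1))$, we obtain
$$
\ZZ(M)[a,\xi]=\sum_{b}S^{a,b}\xi=\sum_b\big[b,S^{a,b}\xi\big]=\int_{b\in\B(\Sigma_1)}\int_{A\in\B(M;a,b)}\big[b,\mu^M_A\,\xi\big].
$$
The integrand in \eqref{eq:formula} is invariant by Lemma \ref{lem:mu}, 1.~and \eqref{eq:rel}. So Lemma \ref{lem:fubini} for the fibration $\B(M;a)\to\B(\Sigma_1)$ turns the last expression into \eqref{eq:formula}.
\end{proof}

\begin{theorem}\label{th:main}
The assignments in Definition \ref{def:Z} form a symmetric monoidal functor $\ZZ:\Cob\to\Vect$.
\end{theorem}

\begin{proof}
The spaces $\ZZ(\Sigma)$ are finite-dimensional by Corollary \ref{cor:finite}. An isomorphism of cobordisms relative to the boundary identifies their local strata, their spaces $\hat u$ and their defect data. It thus identifies the integrals \eqref{eq:S}, and $\ZZ(M)$ depends only on the class of $M$.

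\smallskip
1.~\emph{Composition.} Let $X$ be the composite of $M:\Sigma_0\to\Sigma_1$ and $M':\Sigma_1\to\Sigma_2$. The restriction $\B(X;a)\to\B(M;a)$ is a fibration by Lemma \ref{lem:ext}, and its fibre over $A$ is $\B(M';A|_{\Sigma_1})$ by Lemma \ref{lem:glue}. We apply \eqref{eq:formula} twice, followed by Lemma \ref{lem:mu}, 2.~and Lemma \ref{lem:fubini}:
\begin{align*}
\ZZ(M')\ZZ(M)[a,\xi]&=\int_{A\in\B(M;a)}\;\int_{A'\in\B(M';A|_{\Sigma_1})}\big[A'|_{\Sigma_2},\,\mu^{M'}_{A'}\mu^M_A\,\xi\big]\\
&=\int_{A''\in\B(X;a)}\big[A''|_{\Sigma_2},\,\mu^X_{A''}\,\xi\big]=\ZZ(X)[a,\xi].
\end{align*}

2.~\emph{Cylinders.} By Corollary \ref{cor:cyl}, the integral \eqref{eq:formula} for a cylinder $C_\phi$ is the value of its integrand at $a\times I$. Hence
\begin{equation}\label{eq:cyl}
\ZZ(C_\phi)[a,\xi]=[\phi_*a,\phi_*\xi],
\end{equation}
where $\phi_*$ transports gauge configurations and tensor factors along $\phi$. For $\phi=\id$ this shows that $\ZZ$ preserves identities.

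\smallskip
3.~\emph{Symmetric monoidal structure.} We have $\ZZ(\emptyset)=\C$ and $\B(\Sigma\amalg\Sigma')=\B(\Sigma)\times\B(\Sigma')$, with $F_{\Sigma\amalg\Sigma'}(a,a')=F_\Sigma(a)\otimes F_{\Sigma'}(a')$. The map
$$\ZZ(\Sigma)\otimes\ZZ(\Sigma')\to\ZZ(\Sigma\amalg\Sigma'),\qquad[a,\xi]\otimes[a',\xi']\mapsto[(a,a'),\xi\otimes\xi']$$
is an isomorphism, since it matches the generators and the relations \eqref{eq:rel} on both sides. It is natural by \eqref{eq:formula}, because $\B(M\amalg M';(a,a'))=\B(M;a)\times\B(M';a')$ and $\mu$ takes disjoint unions to tensor products. By \eqref{eq:cyl}, the associators, unit constraints and symmetries of $\Cob$ act on these vectors by rebracketing, deleting the empty factor and exchanging the factors. These are the corresponding constraints of $\Vect$, so the coherence diagrams commute.
\end{proof}

\begin{remark}
The proof does not pass through spans, but it also gives the composition and identity laws for spans stated in \cite[Theorem 6.1 and Proposition 6.7]{FM}. The span $\B(\Sigma_0)\leftarrow\B(M)\to\B(\Sigma_1)$ is fibrant by Lemma \ref{lem:ext}. Gluing corresponds to pullback of spans and composition of the intertwiners $\mu$ by Lemmas \ref{lem:glue} and \ref{lem:mu}.

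For a gauge configuration $A$ on $\Sigma\times I$, transport along the segments $\{y\}\times I$ is a morphism $k_A$ between its two boundary values, and $\mu_A^{\Sigma\times I}=F_\Sigma(k_A)$. The assignment $A\mapsto k_A$ is a functor over $\B(\Sigma)\times\B(\Sigma)$ from $\B(\Sigma\times I)$ to the arrow groupoid of $\B(\Sigma)$. It is surjective on objects by Lemma \ref{lem:ext}. It is fully faithful, because by Lemma \ref{lem:ext} and Corollary \ref{cor:cyl} each morphism between the incoming boundary values of $A$ and $A'$ extends uniquely to a morphism $A\to A'$. Hence it is an equivalence over $\B(\Sigma)\times\B(\Sigma)$.
\end{remark}

\section{Examples}\label{sec:ex}

\begin{example}\textbf{(Closed 3-manifolds)}
If $\Sigma_0=\Sigma_1=\emptyset$, there is no boundary value to prescribe, and \eqref{eq:formula} becomes the partition function of \cite[Section 7.3]{FM},
$$\ZZ(M)=\sum_{A\in\RR(\B(M))}\frac{\mu^M_A}{|\Aut(A)|}.$$
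\end{example}

\begin{example}\textbf{(A domain wall parallel to the boundary)}
Let $\Sigma$ be a connected surface with a single stratum, and let $\pi=\pi_1(\Sigma,x)$. Stratify $M=\Sigma\times I$ by the wall $\Sigma\times\{\frac12\}$. Label the lower region with $G$, the upper one with $H$ and the wall with an $H\times G^{op}$-set $N$. Write $[\alpha]=[a,1]$ for a gauge configuration $a$ with holonomy $\alpha:\pi\to G$.

By Corollary \ref{cor:cyl}, the extension of $a$ to the lower region is unique up to a unique gauge transformation trivial on the incoming boundary. Evaluation at $(x,\frac12)$ then identifies $\B(M;a)$, up to equivalence, with the action groupoid of $H$ on the pairs $(\beta,m)$ of a homomorphism $\beta:\pi\to H$ and an element $m$ of
$$N^{\beta,\alpha}=\{m\in N\mid\beta(\lambda)\rhd m=m\lhd\alpha(\lambda)\text{ for all }\lambda\in\pi\}.$$
Formula \eqref{eq:formula} gives
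$$\ZZ(M)[\alpha]=\frac1{|H|}\sum_{\beta:\pi\to H}|N^{\beta,\alpha}|\;[\beta].$$
For the transparent wall $N=G=H$, each $m\in G$ contributes the single term $[m\alpha m^{-1}]=[\alpha]$, so $\ZZ(M)$ is the identity.
\end{example}

\end{document}
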